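\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\pe}{P_{\mathrm e}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\one}{\mathbf{1}}

\title{Exact Thresholds for Aligning Any Number of Databases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In database alignment, also called planted matching, each of $n$ items leaves one record in each of $K$ shuffled databases, and the records must be regrouped by item. The threshold for exact recovery is well understood for $K=2$. For $K\ge3$ it has been open even for Gaussian records, where it is the subject of a recent conjecture of Wang and Hu. We determine the threshold for every fixed $K$ and every sequence of record distributions that have a density, with no moment or product assumptions. It is the minimum of two terms. One describes a swap between two items. The other describes a rare population of weak items that can be regrouped among themselves, in analogy with the dominant error event found by Chen and Scarlett in noisy group testing. For records with i.i.d.\ finite-alphabet or Gaussian coordinates, we also give a polynomial-time decoder that attains the threshold.
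\end{abstract}

\section{Introduction}

Linking records that describe the same entity, after identifiers have been removed, is a basic task in record linkage, de-anonymization and multi-sensor tracking. With two databases, maximum-likelihood (ML) decoding is a linear assignment problem. Two candidate solutions differ along disjoint cycles, and a union bound over cycles gives the sharp threshold for exact recovery \cite{CMK18,DCK19}.

With $K\ge3$ databases, ML decoding is a multidimensional assignment problem, which is NP-hard in the worst case \cite{Karp72}. Two candidate solutions now differ along a $K$-regular bipartite graph. There are roughly $(\ell!)^{K-2}$ such graphs on $\ell$ items, and the union bound is no longer tight. Wang and Hu \cite{WH26} recently found two obstructions to exact recovery, and conjectured that there are no others when the records are Gaussian.

In this paper, we find the \emph{exact threshold for every record distribution with a density}. Our starting point is the analysis of noisy group testing by Chen and Scarlett \cite{CS24}. They treat small and large errors by different methods, and they describe the dominant error in two stages: some true item is unusually weak, and some impostor then does as well as it. We show that this description also gives the right answer for alignment, where the impostors are built from the weak items themselves.

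\subsection{Problem Setup}

Fix $K\ge2$. For $a\in[K]$, let $\Xc_a$ be a standard Borel space with a $\sigma$-finite reference measure. Let $P$ be a law on $\Xc_1\times\dots\times\Xc_K$ with density $p$ relative to the product of these measures. The spaces and the law may depend on $n$ arbitrarily. We draw $n$ items independently from $P$. Database $a$ lists the $a$-th components of the items in a uniformly random order, independently across databases.

A \emph{record} is a position in one of the databases, and it carries a value. A \emph{tuple} $\tau$ consists of one record from each database, and $x_\tau$ denotes its $K$ values. A \emph{grouping} is a partition of the $Kn$ records into $n$ tuples. The true grouping $\Tc$ is uniformly distributed, and given $\Tc$, the values $(x_\tau)_{\tau\in\Tc}$ are i.i.d.\ with law $P$. A decoder knows $P$, sees the databases and outputs $\widehat\Tc$. Its error probability is
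\[
\pe=\PP[\widehat\Tc\ne\Tc].
\]
This is minimized by the ML decoder, which maximizes $\prod_{\tau\in\widehat\Tc}p(x_\tau)$.

{\bf Note on notation.} Logarithms are natural, limits are as $n\to\infty$, and $D(\cdot\|\cdot)$ is the KL divergence. Subscripts on a law denote marginals. For a partition $\Bc$ of $[K]$ and a law $Q$ on $\prod_a\Xc_a$, we write
\[
I_\Bc(Q)=D\Big(Q\,\Big\|\,\bigotimes_{B\in\Bc}Q_B\Big).
\]

\subsection{Related Work}

{\bf Two databases.} Cullina, Mittal and Kiyavash \cite{CMK18} showed for finite alphabets that exact recovery is governed by a ``cycle mutual information'', which is twice the quantity \eqref{eq:C} below. Gaussian records were treated in \cite{DCK19,DCK20,KNW22}. For them, exact recovery requires mutual information $2\log n$ between paired records, while almost exact recovery requires $\log n$.

{\bf More than two databases.} Wee, Yang, Fan and Mao \cite{WYFM26} studied the benefit of multiple views in a high-dimensional geometric model. The closest work to ours is that of Wang and Hu \cite{WH26}. For records with $d$ i.i.d.\ Gaussian coordinates, their Conjecture~11 states that exact recovery has a sharp threshold at $dL=\log n$. Their $L$ is the minimum of a term $I_*/2$ and of terms indexed by partitions of the databases into more than two blocks. They prove the impossibility half. They prove sufficiency in special cases, partly with computer assistance, and leave it open in general.

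Our contribution can be summarized as follows:
\begin{quote}
\emph{We prove matching achievability and converse bounds for every fixed $K$ and every law with a density. For Gaussian laws, the threshold has the two-term form conjectured in \cite{WH26}.}\footnote{All our statements refer to the definitions \eqref{eq:C}--\eqref{eq:L}. We use no result of \cite{WH26}, and we do not claim a term-by-term identification of its notation with ours. We claim no novelty for $K=2$ or for the Gaussian case of the converse.}
\end{quote}

{\bf Techniques from elsewhere.} The split into two error regimes and the two-stage error event come from \cite{CS24}, which builds on the threshold decoder of \cite{SC16}. The ratio $I_\Bc/(|\Bc|-1)$ goes back to Csisz\'ar and Narayan \cite{CN04}. The two-block case of \eqref{eq:R} is a dependence measure of Lapidoth and Pfister \cite{LP19}. We also use comparison with a posterior sample, as in \cite{DWXY23}; a bound on selection bias, in the spirit of \cite{RZ20}; operator-norm bounds along an ordering of a graph, in the spirit of \cite{MS12}; and local consistency checking from constraint satisfaction \cite{FV98}. The main new ingredient is the argument for large errors in Appendix~\ref{app:large}.

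\subsection{Overview of Our Results}

For a nonempty proper subset $S\subset[K]$, write the argument of $p$ as $(x,y)$, where $x$ collects the components in $S$. Define
\begin{equation}\label{eq:C}
C_S(P)=-\frac12\log\int\sqrt{p(x,y)\,p(x',y')\,p(x,y')\,p(x',y)}\;dx\,dy\,dx'\,dy'.
\end{equation}
For a partition $\Bc$ of $[K]$ into at least two blocks, define
\begin{equation}\label{eq:R}
R_\Bc(P)=\inf_Q\Big\{D(Q\|P)+\frac{I_\Bc(Q)}{|\Bc|-1}\Big\}.
\end{equation}
The threshold is given by
\begin{equation}\label{eq:L}
L(P)=\min\Big\{\min_S C_S(P),\ \min_{|\Bc|\ge3}R_\Bc(P)\Big\}.
\end{equation}
Here $S$ is the set of databases in which two items swap records, $Q$ is the law of a weak item, and $\Bc$ describes how weak items are taken apart. For $K=2$ the second term is absent.

\begin{thm}[Achievability]\label{thm:ach}
For every $\eta>0$ there is a constant $c=c(K,\eta)$ such that, for all $n\ge2$ and all $P$, the ML decoder satisfies
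\[
\pe\le c\,n\exp\Big(-\frac{L(P)}{1+\eta}\Big).
\]
In particular, $\pe\to0$ whenever $\liminf L(P)/\log n>1$.
\end{thm}

\begin{thm}[Converse]\label{thm:conv}
If $\limsup L(P)/\log n<1$, then $\pe\to1$ for every decoder.
\end{thm}

When records consist of $d$ i.i.d.\ coordinates, the threshold has a single-letter form.

\begin{cor}[Product and Gaussian Laws]\label{cor}
We have $L(P_0^{\otimes d})=dL(P_0)$, so the threshold for $P=P_0^{\otimes d}$ is $dL(P_0)=\log n$. If $P_0=N(0,\Gamma)$ for a $K\times K$ matrix $\Gamma\succ0$, then
\begin{align}
C_S(P_0)&=\frac12I(X_S;X_{S^c})=\frac14\log\frac{\det\Gamma_S\det\Gamma_{S^c}}{\det\Gamma},\label{eq:CG}\\
R_\Bc(P_0)&=\frac12\inf_{\Sigma\succ0}\Big\{\mathrm{tr}(\Gamma^{-1}\Sigma)-K-\log\det(\Gamma^{-1}\Sigma)+\frac1{|\Bc|-1}\log\frac{\prod_{B\in\Bc}\det\Sigma_B}{\det\Sigma}\Big\},\label{eq:RG}
\end{align}
where subscripts denote principal submatrices. Both $d$ and $P_0$ may depend on $n$.
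\end{cor}

\begin{thm}[Efficient Decoding]\label{thm:alg}
Fix $\eta>0$ and let $P=P_0^{\otimes d}$, where $P_0$ may depend on $n$. Suppose that either (i) $P_0$ is a law on fixed finite alphabets, or (ii) $P_0=N(0,\Gamma)$ with $\Gamma\succ0$ and $d\to\infty$. If $dL(P_0)\ge(1+\eta)\log n$, then there is a decoder with $\pe\to0$ that uses $d\cdot n^{O(1)}$ real-number operations. The exponent depends only on $K$ and $\eta$.
\end{thm}

{\bf Discussion.} Either term in \eqref{eq:L} can be the smaller one. Suppose that $P_0$ is uniform on the binary vectors of even parity. A direct count gives $C_S=\frac12\log2$. The objective in \eqref{eq:R} is convex in $Q$ (see \eqref{eq:cond}) and invariant under adding an even-parity vector. Hence $Q=P_0$ is optimal, and $R_\Bc=\frac{\log2}{|\Bc|-1}$. The threshold is therefore $d=\max\{2,K-1\}\log_2n$.

The optimal $Q$ usually differs from $P$, and this can matter for three Gaussian databases already. Let $\Gamma$ have unit diagonal and all correlations equal to $t$. Then $C_S=\frac12t^2-\frac12t^3+O(t^4)$. Taking $\Sigma$ with unit diagonal and correlations $\frac23t$ in \eqref{eq:RG} gives $R_\Bc\le\frac12t^2-\frac49t^3+O(t^4)$ for the partition into singletons. For small negative $t$, recovery thus fails because of weak items before it fails because of swaps.

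We outline the proofs in Sections~\ref{sec:conv} and~\ref{sec:ach}, and give them in full in the appendices.

\section{Outline of Converse Proofs}\label{sec:conv}

{\bf The first term.} The integral in \eqref{eq:C} is the Bhattacharyya coefficient between the law of two items and the law obtained by swapping their records in $S$. There are about $n^2$ pairs of items, so confusable pairs should appear when $n^2e^{-2C_S}$ is large. This is the argument of \cite{CMK18}. To make it work for arbitrary laws, we restrict to one level set of the density and discard items that have too many swap partners.

{\bf The second term.} Let $k=|\Bc|$. We proceed in two stages, as in \cite{CS24}:
\begin{itemize}
\item[(i)] \emph{Finding weak items.} About $n^\alpha$ items look like samples from $Q$, provided that $D(Q\|P)<(1-\alpha)\log n$.
\item[(ii)] \emph{Finding impostors.} If these items are cut into $k$ fragments according to $\Bc$, reassembling them requires $(k-1)\alpha\log n$ nats per item. The data supply only $I_\Bc(Q)$.
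\end{itemize}
Optimizing over $Q$ and $\alpha$ gives
\[
\inf_{Q,\ \alpha\in(0,1)}\max\Big\{\frac{D(Q\|P)}{1-\alpha},\ \frac{I_\Bc(Q)}{(k-1)\alpha}\Big\}=R_\Bc(P).
\]
This is the counterpart of the min--max expression in the thresholds of \cite{CS24}.

\section{Outline of Achievability Proofs}\label{sec:ach}

\subsection{Information-Theoretic Tools}\label{sec:tools}

Given groupings $\Tc$ and $\Tc'$, form a bipartite multigraph whose left nodes are the tuples of $\Tc$ and whose right nodes are the tuples of $\Tc'$. Each record is an edge between the two tuples that contain it, colored by its database. A tuple common to both groupings gives a component with two nodes. Every other component is a \emph{pattern}: a finite connected bipartite multigraph with at least four nodes, in which each node has exactly one edge of each of the $K$ colors.

In a rooted pattern, let $V_r$ be the set of nodes within distance $r$ of the root, and let $E_r$ be the set of edges incident to $V_r$. An edge of color $a$ carries a value in $\Xc_a$, so a node $w$ carries a value $x_w\in\prod_a\Xc_a$. A set of nodes is \emph{one-sided} if all its members are on the left or all are on the right. For a law $Q$ on the values of $E_r$ and a one-sided set $U\subseteq V_r$, let $Q_U$ be the law of $(x_u)_{u\in U}$. We call $Q$ \emph{$\lambda$-admissible} if
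\begin{equation}\label{eq:adm}
D(Q_U\|P^{\otimes U})\le\lambda|U|\qquad\text{for every nonempty one-sided }U\subseteq V_r.
\end{equation}
Selecting $|U|$ out of $n$ items can create a divergence of at most $|U|\log n$. Thus \eqref{eq:adm} with $\lambda\approx\log n$ says that both sides could plausibly consist of true items. Both achievability theorems follow from the next statement.

\begin{prop}\label{prop}
For every $\eta>0$ there is an integer $r=r(\eta)$ with the following property. If $\lambda>0$ and $(1+\eta)\lambda\le L(P)$, then no rooted pattern has a $\lambda$-admissible law on $E_r$.
\end{prop}

For Theorem~\ref{thm:ach}, we let $\Tc'$ be a sample from the posterior. Its tuples are then distributed exactly like true items, which gives \eqref{eq:adm} on both sides. For Theorem~\ref{thm:alg}, the decoder checks \eqref{eq:adm} directly on empirical laws. Since only a bounded neighborhood of the root is examined, we never have to count large patterns.

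\subsection{Analysis of Small Patterns}

If the whole pattern lies near the root, we compare the two likelihoods directly. We show that the Bhattacharyya coefficient of any pattern on $\ell$ items is at most $\exp(-\ell\min_SC_S)$. No pattern is therefore more dangerous, per item, than a single swap.

\subsection{Analysis of Large Patterns}

Otherwise, we measure the weakness of a node $w$ by $D_w=D(Q_w\|P)$. A right node $v$ whose records come from $j+1$ groups of left nodes forces these groups to be dependent. By the definition of $R_\Bc$, the dependence costs at least $j(L-D_v)$. A weak node is thus cheap as an impostor, but it is expensive as a true item on its own side.

Adding the left and right constraints lets these two effects cancel, provided that we choose the region well. We take a connected set of the least weak nodes. Regularity of the pattern then shows that the cancellation goes in our favor.

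\section{Conclusion}

For any fixed number of databases and any record law with a density, exact alignment has a sharp threshold, and swaps and weak populations are the only obstructions. For finite-alphabet and Gaussian coordinates there is no gap between the statistical and polynomial-time thresholds. Our results are first-order in $\log n$, and the exponent in Theorem~\ref{thm:alg} is large. We do not determine the width of the critical window, or whether a practical decoder attains the threshold.

\appendix
\bigskip
\begin{center}{\Large\bf Appendix}\end{center}

\section{Roadmap of the Proofs}

Theorem~\ref{thm:conv} is proved in Appendices~\ref{app:swap} and~\ref{app:weak}, one for each term of \eqref{eq:L}. Proposition~\ref{prop} is proved in Appendices~\ref{app:small} and~\ref{app:large}. Theorem~\ref{thm:ach}, Corollary~\ref{cor} and Theorem~\ref{thm:alg} are then proved in Appendices~\ref{app:ml}, \ref{app:cor} and~\ref{app:alg}.

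\subsection{Useful Technical Lemmas}

We use two standard properties of divergence:
\begin{gather}
D\Big(Q\,\Big\|\bigotimes_iP_i\Big)=D\Big(Q\,\Big\|\bigotimes_iQ_i\Big)+\sum_iD(Q_i\|P_i),\label{eq:chain}\\
D(Q\|P')+D(Q\|P'')\ge-2\log\int\sqrt{dP'\,dP''}.\label{eq:bhat}
\end{gather}
A real square-integrable kernel $g(x,y)$ defines a Hilbert--Schmidt operator. We write $\|g\|_\op$ for its operator norm, $\|g\|_2$ for its Hilbert--Schmidt norm, which is the $L^2$ norm of the kernel, and $\|g\|_4$ for its Schatten $4$-norm. These satisfy
\[
\|g\|_\op\le\|g\|_4\le\|g\|_2,\qquad \|g\|_4^2=\|g^*g\|_2\le\|g\|_\op\|g\|_2,
\]
and $\|g\|_4^4=\int g(x,y)g(x',y')g(x,y')g(x',y)$. Let $T_S$ be the kernel $\sqrt{p(x,y)}$, with the components split as in \eqref{eq:C}. Then
\begin{equation}\label{eq:T}
\|T_S\|_2=1,\qquad \|T_S\|_\op\le\|T_S\|_4=e^{-C_S/2}.
\end{equation}
The quantity $C_S$ does not depend on the reference measures used for $x$ and $y$.

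\begin{lem}\label{lem:cost}
For every partition $\Bc$ of $[K]$ and every $Q$ with $D(Q\|P)<\infty$,
\[
I_\Bc(Q)\ge(|\Bc|-1)\big(L(P)-D(Q\|P)\big).
\]
\end{lem}

\begin{proof}
The claim is trivial for $|\Bc|=1$, and holds by definition for $|\Bc|\ge3$. For $\Bc=\{S,S^c\}$, let $q_S$ and $q_{S^c}$ be the marginal densities of $Q$. Their square roots are unit vectors in $L^2$, so \eqref{eq:bhat} and \eqref{eq:T} give
\[
D(Q\|P)+I_\Bc(Q)\ge-2\log\int\sqrt{p\,q_Sq_{S^c}}\ge-2\log\|T_S\|_\op\ge C_S\ge L(P).\qedhere
\]
\end{proof}

\section{Converse Analysis for Swaps}\label{app:swap}

Fix $\eta\in(0,1)$ and suppose that $C_S(P)\le(1-\eta)\log n$. We show that $\pe\to1$. Take the marginals $P_S$ and $P_{S^c}$ as reference measures. Let $f(x,y)$ be the resulting density of $P$, and let $T=\sqrt f$. Then $\|T\|_4\ge n^{-1/2+\eta/2}$.

\subsubsection*{Restricting to a level set}

The kernel $T\one\{f<n^{-2}\}$ has $\|\cdot\|_4\le\|\cdot\|_2\le1/n$. The kernel $T\one\{f>n^4\}$ is at most $n^{-2}f$, and $f$ integrates to one in each variable. By the Schur test its operator norm is at most $n^{-2}$, so its Schatten $4$-norm is also at most $1/n$.

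The remaining range of $f$ is covered by at most $6\log n+1$ disjoint sets of the form $\{t\le f<et\}$. By the triangle inequality, for large $n$ one of these sets, say $F$, satisfies
\begin{equation}\label{eq:F}
\|T\one_F\|_4\ge n^{-1/2+\eta/3}.
\end{equation}
For $A\subseteq F$, call two items $(x,y)$ and $(x',y')$ \emph{$A$-compatible} if they lie in $A$, and so do $(x,y')$ and $(x',y)$. Let $\pi(A)$ be the probability of this for two independent items. Since $f$ varies by at most a factor $e$ on $F$,
\begin{equation}\label{eq:pi}
e^{-1}\|T\one_A\|_4^4\le\pi(A)\le e\|T\one_A\|_4^4.
\end{equation}

\subsubsection*{Counting compatible pairs}

Let $w(u)$ be the probability that an independent item is $F$-compatible with $u$. Define
\[
F'=\{u\in F:w(u)>n^{1-\eta/3}\pi(F)\},\qquad A=F\setminus F'.
\]
Markov's inequality gives $P(F')\le n^{-1+\eta/3}$, and hence $\|T\one_{F'}\|_4\le P(F')^{1/2}\le n^{-1/2+\eta/6}$. By \eqref{eq:F} and the triangle inequality, $\|T\one_A\|_4=(1-o(1))\|T\one_F\|_4$. So \eqref{eq:pi} yields $\pi(A)\ge\pi(F)/8$ for large $n$, and $n^2\pi(A)\to\infty$.

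Let $Z$ be the number of $A$-compatible pairs of true items. Then $\EE Z=\binom n2\pi(A)\to\infty$. Only pairs that share an item are dependent, so
\[
\mathrm{Var}(Z)\le\EE Z+n^3\cdot n^{1-\eta/3}\pi(F)\,\pi(A)=o\big((\EE Z)^2\big).
\]
Thus $Z\to\infty$ in probability.

\subsubsection*{Wrapping up}

Each compatible pair gives a different grouping whose likelihood is at least $e^{-2}$ times that of $\Tc$. The posterior probability of $\Tc$ is therefore at most $e^2/Z$. For any decoder and any $\varepsilon>0$, the probability of being correct while outputting a grouping of posterior probability at most $\varepsilon$ is at most $\varepsilon$. Hence $1-\pe\le\varepsilon+\PP[e^2/Z>\varepsilon]$, and $\pe\to1$.

\section{Converse Analysis for Weak Items}\label{app:weak}

Fix $\eta\in(0,1)$ and suppose that $R_\Bc(P)\le(1-\eta)\log n$. Let $k=|\Bc|$.

\subsubsection*{Finding weak items}

Choose $Q$ within $1$ of the infimum in \eqref{eq:R}, and put $G=\bigotimes_{B\in\Bc}Q_B$. Define
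\[
f_1=\Big(\log\frac{dQ}{dP}\Big)_+,\qquad f_2=\frac1{k-1}\Big(\log\frac{dQ}{dG}\Big)_+.
\]
The negative part of each logarithm has $Q$-mean at most $1$, so $\EE_Q[f_1+f_2]\le(1-\eta)\log n+3$. By Markov's inequality, the event $f_1+f_2\le(1-\frac\eta2)\log n$ has $Q$-probability at least $\eta/3$ for large $n$.

Split this event according to the integer part of $f_1$. We obtain a set $F$ with $Q(F)\ge(\log n)^{-2}$, on which $f_1\le a_0$ and $f_2\le b_0$, for numbers $a_0,b_0\ge0$ with $a_0+b_0\le(1-\frac\eta2)\log n+1$. Let $Q'=Q(\cdot\,|\,F)$, $a=a_0+2\log\log n$ and $b=b_0+2\log\log n$. For large $n$,
\begin{equation}\label{eq:dom}
Q'\le e^aP,\qquad Q'\le e^{(k-1)b}G,\qquad a+b\le\Big(1-\frac\eta3\Big)\log n.
\end{equation}
By the first inequality, $P$ is a mixture in which $Q'$ has weight $e^{-a}$. We may therefore mark each item independently with probability $e^{-a}$, in such a way that the marked items are i.i.d.\ with law $Q'$. Since $ne^{-a}\ge n^{\eta/3}$, their number $m$ is at least $\frac12ne^{-a}$ with probability tending to one.

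\subsubsection*{Finding impostors}

Tell the decoder the true tuples of all unmarked items. For each block $B\in\Bc$, also tell it which records of the databases in $B$ belong to the same marked item. It is left with $k$ lists of $m$ fragments. All $(m!)^{k-1}$ ways of joining them are equally likely a priori, and the unmarked values carry no information about the choice.

By \eqref{eq:dom}, the law of the fragments under any joining is at most $e^{(k-1)bm}$ times their law under $G^{\otimes m}$. The latter does not depend on the joining. Summing over the decoder's disjoint decision regions, its conditional success probability is at most
\[
\frac{e^{(k-1)bm}}{(m!)^{k-1}}\le\Big(\frac{e^{b+1}}m\Big)^{(k-1)m}\le\big(2e\,n^{-\eta/3}\big)^{(k-1)m}\to0.
\]
The estimates here and in Appendix~\ref{app:swap} are uniform in $P$, $S$ and $\Bc$. Together they prove Theorem~\ref{thm:conv}.\qed

\section{Achievability Analysis for Small Patterns}\label{app:small}

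To prove Proposition~\ref{prop}, set
\begin{equation}\label{eq:r}
N=\Big\lceil\frac{4(1+\eta)}\eta\Big\rceil+1,\qquad J=\Big\lceil\frac2\eta\Big\rceil,\qquad r=(J+1)N+1.
\end{equation}
Suppose for contradiction that $Q$ is $\lambda$-admissible. This appendix treats the case in which no node is at distance $r$ from the root, so that $V_r$ is the whole pattern.

\begin{lem}\label{lem:small}
Let $C_*=\min_SC_S(P)$. For every pattern with $\ell$ nodes on each side,
\[
\int\prod_w\sqrt{p(x_w)}\le e^{-\ell C_*},
\]
where the product is over all nodes and the integral is over all edge values.
\end{lem}

\begin{proof}
The pattern has no cut vertex. Indeed, suppose that deleting a node $w$ disconnects it, and consider one of the resulting components. The number of edges from $w$ to this component lies strictly between $0$ and $K$. It also equals $K$ times the difference between the sizes of the component's two sides, which is impossible.

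Every $2$-connected graph has an ordering $w_1,\dots,w_{2\ell}$ in which each node other than the first and the last has both an earlier and a later neighbor \cite{LEC67}. In particular, $w_2$ is adjacent to $w_1$, and $w_{2\ell-1}$ is adjacent to $w_{2\ell}$. Let $F_i$ be the product of the first $i$ factors, integrated over the edges among $w_1,\dots,w_i$. It is a function of the edges leaving this set.

The colors of the edges between $w_1$ and $w_2$ form a nonempty proper subset $S\subset[K]$. So $F_2$ is the kernel of $T_S^*T_S$, and $\|F_2\|_2=\|T_S\|_4^2\le e^{-C_*}$.

For $3\le i\le2\ell-2$, the edges from $w_i$ to earlier nodes also have a nonempty proper color set $S_i$. We obtain $F_i$ by applying the operator with kernel $T_{S_i}$ to the corresponding variables of $F_{i-1}$, with the other variables fixed. By \eqref{eq:T}, $\|F_i\|_2\le e^{-C_*/2}\|F_{i-1}\|_2$.

Finally, the last two factors, integrated over their common edges, have $L^2$ norm at most $e^{-C_*}$, as for $F_2$. By the Cauchy--Schwarz inequality, the full integral is at most $e^{-C_*}e^{-(2\ell-4)C_*/2}e^{-C_*}=e^{-\ell C_*}$.
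\end{proof}

Apply \eqref{eq:adm} to the set of all left nodes and to the set of all right nodes, and add the results. By \eqref{eq:bhat} and Lemma~\ref{lem:small}, we get $2\ell\lambda\ge2\ell C_*\ge2\ell L(P)$. This contradicts $(1+\eta)\lambda\le L(P)$.

\section{Achievability Analysis for Large Patterns}\label{app:large}

Now suppose that some node is at distance $r$ from the root. Measure all divergences in units of $\lambda$, so that $\lambda=1$ and $L(P)\ge1+\eta$. For $w\in V_r$, put $D_w=D(Q_w\|P)$. By \eqref{eq:adm}, $D_w\in[0,1]$.

\subsubsection*{Choosing a region}

For $1\le i\le J+1$, let $\theta_i$ be the smallest value of $\max_{w\in A}D_w$ over connected sets $A\subseteq V_{iN}$ with $N$ nodes. Such sets exist along a shortest path from the root. We have $1\ge\theta_1\ge\dots\ge\theta_{J+1}\ge0$, so $\theta_{i+1}\ge\theta_i-\eta/2$ for some $i\le J$. Fix this $i$, put $\theta=\theta_i$, and let $A_0\subseteq V_{iN}$ attain $\theta_i$.

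Call a node $w\in V_r$ \emph{strong} if $D_w<\theta-\eta/2$. A simple path of strong nodes that starts at a neighbor of $A_0$ has fewer than $N$ nodes. Otherwise its first $N$ nodes would lie in $V_{(i+1)N}$ and contradict $\theta_{i+1}\ge\theta-\eta/2$.

Let $A$ consist of $A_0$ and all nodes on such paths. Let $W$ consist of $A$ and all its neighbors. Then:
\begin{itemize}
\item[(a)] $A$ is connected, $|A|\ge N$, and $W\subseteq V_{r-1}$. In particular, $W$ is not the whole pattern.
\item[(b)] $D_w\le\theta$ for all $w\in A$.
\item[(c)] $D_w\ge\theta-\eta/2$ for all $w\in W\setminus A$.
\end{itemize}

\subsubsection*{The cost of connecting one side}

Let $U$ be the set of left nodes of $W$. Start with the partition of $U$ into singleton classes. Process the right nodes $v$ of $A$ in nondecreasing order of $D_v$. At each step, merge all classes that contain a neighbor of $v$, and let $j_v+1$ be the number of these classes.

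We track the sum of $D(Q_{U'}\|P^{\otimes U'})$ over the current classes $U'$. Initially it equals $\sum_{u\in U}D_u$. When $v$ merges $U_0,\dots,U_{j_v}$, the identity \eqref{eq:chain} shows that it increases by
\[
D\big(Q_{U_0\cup\dots\cup U_{j_v}}\,\big\|\,Q_{U_0}\otimes\dots\otimes Q_{U_{j_v}}\big).
\]
Partition the colors according to the class in which the corresponding edge of $v$ ends. This gives a partition $\Bc_v$ of $[K]$ with $j_v+1$ blocks, and the values in each block are part of the values of one class. By data processing and Lemma~\ref{lem:cost}, the increase is at least
\[
I_{\Bc_v}(Q_v)\ge j_v(1+\eta-D_v).
\]
Since $A$ is connected and $|A|\ge2$, the process ends with the single class $U$. Hence the numbers $j_v$ sum to $|U|-1$, and \eqref{eq:adm} gives
\[
|U|\ge\sum_{u\in U}D_u+\sum_{v\in A,\ v\text{ right}}j_v(1+\eta-D_v).
\]
Repeat the construction with the two sides exchanged, which defines $j_w$ for the left nodes of $A$. Adding the two results, we obtain
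\begin{equation}\label{eq:sum}
|W|\ge\sum_{w\in W}D_w+\sum_{w\in A}j_w(1+\eta-D_w),\qquad\sum_{w\in A}j_w=|W|-2.
\end{equation}

\subsubsection*{Using regularity}

We claim that
\begin{equation}\label{eq:hall}
\sum_{w\in A}(j_w-1)(\theta-D_w)\ge0.
\end{equation}
Consider the right nodes of $A$; the left nodes are treated in the same way. Fix the first $s$ of them in the processing order. After these steps, each class of size at least two is the neighborhood of the set $A'$ of processed nodes attached to it. Every processed node is attached to exactly one such class, since each node of a pattern has at least two distinct neighbors.

Such a class has at least $|A'|+1$ nodes. Indeed, it receives $K|A'|$ edges from $A'$, so it has at least $|A'|$ nodes. If it had exactly $|A'|$, then no edge would leave the union of $A'$ and the class. This union would be the whole pattern, contrary to (a).

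The first $s$ values of $j_v$ sum to the total of $|U'|-1$ over the current classes $U'$. This total is therefore at least $s$, so every partial sum of $j_v-1$ is nonnegative. The weights $\theta-D_v$ are nonnegative by (b), and nonincreasing along the order. Summation by parts proves \eqref{eq:hall}.

\subsubsection*{Wrapping up}

Adding and subtracting $\theta$ in each term, we can rewrite \eqref{eq:sum} as
\[
|W|\ge(1+\eta)|W|-2(1+\eta-\theta)+\sum_{w\in A}(j_w-1)(\theta-D_w)+\sum_{w\in W\setminus A}(D_w-\theta).
\]
The first sum is nonnegative by \eqref{eq:hall}, and the second is at least $-\frac\eta2|W|$ by (c). Therefore $\frac\eta2|W|\le2(1+\eta)$. This contradicts $|W|\ge N$ and the choice of $N$ in \eqref{eq:r}. The proof of Proposition~\ref{prop} is complete.\qed

\section{Proof of Theorem~\ref{thm:ach} (Maximum-Likelihood Decoding)}\label{app:ml}

Draw $\Tc'$ from the posterior given the databases, conditionally independently of $\Tc$. The ML decoder is optimal, so its error probability is at most $\PP[\Tc'\ne\Tc]$. Moreover, $\Tc'$ and $\Tc$ have the same joint law with the data. In particular, given $\Tc'$, the values of its tuples are i.i.d.\ with law $P$.

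When $\Tc'\ne\Tc$, choose a tuple of $\Tc\setminus\Tc'$ by any fixed rule, and use it as the root of its pattern. Let $r=r(\eta)$. The \emph{shape} of the root is the isomorphism type of the rooted, colored graph $(V_r,E_r)$, where edges leaving $V_r$ are kept as half-edges. The number of possible shapes is at most some $c=c(K,\eta)$.

Fix a shape, and let $\delta>0$ be the probability that $\Tc'\ne\Tc$ and the root has this shape. Identify the neighborhood with a fixed representative of the shape. Let $Q$ be the conditional law of its edge values given this event.

Let $U\subseteq V_r$ be one-sided and nonempty. Its nodes correspond to $|U|$ distinct tuples, all in $\Tc$ or all in $\Tc'$. For any measurable set $F$, a union bound over ordered choices of these tuples gives
\[
\delta\,Q_U(F)\le n^{|U|}P^{\otimes U}(F).
\]
Hence $D(Q_U\|P^{\otimes U})\le|U|\log n+\log\frac1\delta\le|U|\log\frac n\delta$. So $Q$ is $\lambda$-admissible with $\lambda=\log\frac n\delta$, and Proposition~\ref{prop} forces $(1+\eta)\log\frac n\delta>L(P)$. Equivalently, $\delta<ne^{-L(P)/(1+\eta)}$. Summing over shapes proves the bound. Its stated consequence follows by taking $\eta$ small.\qed

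\section{Proof of Corollary~\ref{cor} (Product and Gaussian Laws)}\label{app:cor}

{\bf Product laws.} The integral in \eqref{eq:C} factorizes, so $C_S$ is additive over independent coordinates. For $R_\Bc$, let $Q$ be a joint law of two coordinates. Write $Q^1$ for the law of the first and $Q^{2|1}$ for the conditional law of the second. The chain rule gives
\begin{gather*}
D(Q\|P'\otimes P'')=D(Q^1\|P')+\EE\,D(Q^{2|1}\|P''),\\
I_\Bc(Q)\ge I_\Bc(Q^1)+\EE\,I_\Bc(Q^{2|1}).
\end{gather*}
For the inequality, note that the conditional law of the second coordinate under $\bigotimes_BQ_B$ is a product over blocks. By \eqref{eq:chain}, its divergence from $Q^{2|1}$ is at least $I_\Bc(Q^{2|1})$. It follows that $R_\Bc(P'\otimes P'')\ge R_\Bc(P')+R_\Bc(P'')$, and product choices of $Q$ give equality. Thus $L(P_0^{\otimes d})=dL(P_0)$.

{\bf Gaussian laws.} Apply the orthogonal change of variables that replaces two items by their normalized sum and difference. Swapping the records in $S$ leaves the sum unchanged, and changes the sign of the $S$-components of the difference. So $e^{-2C_S}$ is the Bhattacharyya coefficient between $N(0,\Gamma)$ and $N(0,\Gamma')$, where $\Gamma'$ is $\Gamma$ with its off-diagonal blocks negated. This coefficient equals
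\[
\frac{(\det\Gamma\det\Gamma')^{1/4}}{\det(\frac12(\Gamma+\Gamma'))^{1/2}}=\Big(\frac{\det\Gamma}{\det\Gamma_S\det\Gamma_{S^c}}\Big)^{1/2},
\]
which proves \eqref{eq:CG}.

If $D(Q\|P_0)<\infty$, then $Q$ has finite second moments and finite differential entropies. With $p_0$ the density of $P_0$, we can then write
\begin{equation}\label{eq:cond}
D(Q\|P_0)+\frac{I_\Bc(Q)}{|\Bc|-1}=-\EE_Q\log p_0(X)-\frac1{|\Bc|-1}\sum_{B\in\Bc}h_Q(X_{B^c}\mid X_B).
\end{equation}
The same identity holds with discrete entropies on finite alphabets, and it shows that the objective is convex in $Q$. In the Gaussian case, the first term depends only on the second-moment matrix $\Sigma$ of $Q$. Given $\Sigma$, every conditional entropy is maximized by $N(0,\Sigma)$. Restricting to these laws gives \eqref{eq:RG}.\qed

\section{Proof of Theorem~\ref{thm:alg} (Efficient Decoding)}\label{app:alg}

Put $\lambda=(1+\frac\eta3)\frac{\log n}d$, and define $\eta'>0$ by $(1+\eta')(1+\frac\eta3)=1+\eta$. Then $(1+\eta')\lambda\le L(P_0)$. Let $r=r(\eta')$ and $M=K^{r+2}$. In a multigraph of maximum degree $K$, at most $M$ edges are incident to a ball of radius $r$.

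\subsubsection*{The decoder}

For any set of records, let $\widehat Q$ be the law fitted to their $d$ coordinates. In case (i) it is the joint empirical distribution. In case (ii) it is the centered Gaussian law with the empirical second-moment matrix. In both cases, fitting commutes with taking marginals.

A \emph{partial grouping} is a set $\Sc$ of pairwise disjoint tuples. We call it \emph{typical} if
\[
D(\widehat Q_U\|P_0^{\otimes U})\le\lambda|U|\qquad\text{for every nonempty }U\subseteq\Sc.
\]
We call $\Sc$ \emph{$0$-extendable} if it is typical. For $t\ge1$, we call it \emph{$t$-extendable} if every record lies in some tuple $\tau$ such that $\Sc\cup\{\tau\}$ is a $(t-1)$-extendable partial grouping. Here $\tau$ may already belong to $\Sc$. Extendable sets are typical, since subsets of typical sets are typical.

The decoder outputs all tuples $\tau$ for which $\{\tau\}$ is $M$-extendable. Direct recursion uses at most $(Kn^K)^{M+1}$ typicality tests, each taking $O(d)$ operations.

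\subsubsection*{True tuples are accepted}

Let $U$ be a fixed set of $m\le M+1$ true tuples, and fix $s\in(0,1)$. We claim that
\begin{equation}\label{eq:mgf}
\EE\exp\big(s\,d\,D(\widehat Q_U\|P_0^{\otimes U})\big)=O(1),
\end{equation}
uniformly in $P_0$. In case (i), this follows from Agrawal's bound \cite{Agr20}: for the empirical distribution of $d$ samples from any law on $z$ symbols, the expectation is at most $(1-s)^{-(z-1)}$.

In case (ii), whiten the $Km$ variables and use the Bartlett decomposition of the Wishart matrix \cite[Ch.~7]{And03}. It writes $2dD(\widehat Q_U\|P_0^{\otimes U})$ as a sum of independent terms. There are $\binom{Km}2$ terms distributed as $\chi_1^2$, and one term $\chi_\nu^2-d-d\log(\chi_\nu^2/d)$ for each $\nu\in\{d-Km+1,\dots,d\}$. Each term of the first kind contributes a factor $(1-s)^{-1/2}$ to \eqref{eq:mgf}. For large $d$, each term of the second kind contributes
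\[
\Big(\frac d{2e}\Big)^{sd/2}(1-s)^{-(\nu-sd)/2}\,\frac{\mathsf G((\nu-sd)/2)}{\mathsf G(\nu/2)},
\]
where $\mathsf G$ is the gamma function. By Stirling's formula this tends to $(1-s)^{-1/2}$, which proves \eqref{eq:mgf}.

Choose $s$ with $s(1+\frac\eta3)>1$. Markov's inequality and a union bound over at most $n^m$ sets of each size $m\le M+1$ give the following: with probability tending to one, every set of at most $M+1$ true tuples is typical. On this event, every true tuple is $M$-extendable, since we can always extend by true tuples.

\subsubsection*{False tuples are rejected}

Work on the same event, and suppose that $\{\tau_0\}$ is $M$-extendable for some $\tau_0\notin\Tc$. Start with $\Sc=\{\tau_0\}$, and consider the multigraph in which records join tuples of $\Tc$ to tuples of $\Sc$. While some true tuple at distance less than $r$ from $\tau_0$ has a record not covered by $\Sc$, use extendability to cover that record. Each step adds an edge incident to the ball of radius $r$ around $\tau_0$. The process therefore stops after at most $M$ steps, and the final set $\Sc$ is typical.

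Complete $\Sc$ arbitrarily to a grouping $\Tc'$. Since $\tau_0\notin\Tc$, its component in the multigraph of $\Tc$ and $\Tc'$ is a pattern, which we root at $\tau_0$. By induction on the distance, every right node of $V_r$ belongs to $\Sc$. The left nodes of $V_r$ form a set of at most $M$ true tuples, which is also typical.

The law $\widehat Q$ fitted to the records in $E_r$ is therefore $\lambda$-admissible with respect to $P_0$. This contradicts Proposition~\ref{prop}, applied to $P_0$ and $\eta'$. Hence the decoder outputs exactly $\Tc$.\qed

\end{document}
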